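\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sreg}{\mathfrak{S}^{\rm reg}_\infty(\g)}

\begin{document}
\title{Generalized Airy resolvents and Laplace integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertola, Dubrovin and Yang showed that the topological ODE of a simple Lie algebra $\g$
has exactly ${\rm rk}\,\g$ independent solutions regular at infinity, and singled out a
basis of them, the generalized Airy resolvents. We give a short proof of this theorem.
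In suitable variables the Borel transform of the equation is a Fuchsian system whose
residue at the origin has square zero. Its power series solutions give the formal
resolvents, with no solvability conditions to carry along. Laplace integrals of such
solutions give the analytic resolvents and the dimension. The proof uses only Kostant's
theorem on the cyclic element and elementary analysis.
\end{abstract}

{\small\noindent\textbf{Keywords.} simple Lie algebra; topological ODE; generalized Airy
resolvents; cyclic element; Laplace transform.}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Bertola,
Dubrovin and Yang \cite{BDY}, which describes the solutions of polynomial growth of a
linear ODE attached to a simple Lie algebra. We first recall the equation and the
statement.

\subsection{Topological ODE and its regular solutions}

Let $\g$ be a complex simple Lie algebra of rank $n$, with Chevalley generators
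$E_i,F_i,H_i$, highest root $\theta$ and Coxeter number $h$. Fix a nonzero root vector
$E_{-\theta}$ and put
\[
\Lambda(\lambda)=I_++\lambda E_{-\theta},\qquad I_+=E_1+\dots+E_n .
\]
The \emph{topological ODE of $\g$-type} is the equation
\begin{equation}\label{top}
\frac{dM}{d\lambda}=[M,\Lambda],\qquad M(\lambda)\in\g .
\end{equation}

Define $\rho^\vee=\sum_i r_iH_i$ by $[\rho^\vee,E_i]=E_i$ for all $i$. The
\emph{principal gradation} of $L(\g)=\g\otimes\CC[\lambda,\lambda^{-1}]$ gives
$\lambda^jX$ the degree $jh+d$ when $[\rho^\vee,X]=dX$. Since $\theta$ has height $h-1$,
we have $\deg\Lambda=1$. We quote one result, which is already needed to state the
theorem.

\medskip
\noindent\textbf{Kostant's theorem} (\cite[\S6]{Kostant}; see \cite{Kac} for the loop
algebra form). \emph{The operator $\ad_{\Lambda(1)}$ on $\g$ is diagonalizable. Its
kernel has a basis $\Lambda_{m_1}(1),\dots,\Lambda_{m_n}(1)$, where $m_1,\dots,m_n$ are
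the exponents of $\g$ and $\Lambda_{m_a}\in L(\g)$ is homogeneous of degree $m_a$.}

\medskip
\noindent Fix any such elements $\Lambda_{m_a}$, for instance the normalized ones of
\cite{BDY}.

Consider a sector $\Sigma=\{\varphi_1\le\arg\lambda\le\varphi_2\}$, with
$\varphi_1<\varphi_2$. The range of $\arg\lambda$ fixes the branches of fractional
powers. A solution of \eqref{top} is \emph{regular} if it is $O(|\lambda|^N)$ for some
$N$ as $\lambda\to\infty$ in $\Sigma$. We write $\Sreg$ for the space of these solutions.
The sector is left unspecified in \cite{BDY}, but it cannot be arbitrary.

\begin{example}\label{airy}
For $\g=sl_2(\CC)$ and
$\Lambda=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$, the solutions
of \eqref{top} are
\[
M=\begin{pmatrix} b'/2& b\\ \lambda b-b''/2&-b'/2\end{pmatrix},
\qquad b'''=4\lambda b'+2b .
\]
In the sector $|\arg\lambda|\le\pi/4$ both $b={\rm Ai}^2$ and $b={\rm Ai}\cdot{\rm Bi}$
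give regular solutions. In the whole plane only $b=0$ does, since there is no other
polynomial solution.
\end{example}

\begin{definition}
The sector $\Sigma$ is \emph{admissible} if its opening is less than $\pi h/(h+1)$ and
$\re(\mu\lambda^{(h+1)/h})$ takes both signs on $\Sigma$ for every nonzero eigenvalue
$\mu$ of $\ad_{\Lambda(1)}$.
\end{definition}

In the plane of $\lambda^{(h+1)/h}$ this asks for a sector of opening less than $\pi$
whose interior meets finitely many given lines through the origin. So admissible sectors
exist: take a half-plane not bounded by one of these lines and narrow it slightly.

\begin{theorem}[{\cite[Thm.~1.2]{BDY}}]\label{main}
Let $\Sigma$ be admissible.

1) $\dim_\CC\Sreg={\rm rk}\,\g$.

2) The space $\Sreg$ has exactly one basis $M_1,\dots,M_n$ with asymptotic expansions in
$\Sigma$ of the form
\begin{equation}\label{form}
\begin{gathered}
M_a(\lambda)\sim\lambda^{-\frac{m_a}{h}}\Bigl[\Lambda_{m_a}+\sum_{k\ge1}M_{a,k}(\lambda)\Bigr],\\
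M_{a,k}\in L(\g),\qquad \deg M_{a,k}=m_a-(h+1)k .
\end{gathered}
\end{equation}
For each $a$, this expansion is the only formal solution of \eqref{top} of the form
\eqref{form}.
\end{theorem}

The $M_a$ are the \emph{generalized Airy resolvents}. The argument also covers the other
readings of ``regular solution'': wide Stokes sectors, asymptotic expansions in an
arbitrary narrow sector, and purely formal solutions (see Sect.~\ref{remarks}).

\subsection{Earlier work and the idea of the proof}

In \cite[Sect.~2]{BDY} the series \eqref{form} are constructed by inverting $\ad_\Lambda$
at each order. This operator has a kernel, so every step has a solvability condition,
which is met by correcting the preceding term. The correction is found with the help of
the Cartan--Killing form, the orthogonal splitting of $L(\g)$, and the commutativity and
normalization of the $\Lambda_{m_a}$. Analytic solutions are then taken from the general
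theory of irregular singularities \cite{Wasow}, and the bound $\dim\Sreg\le n$ is
inferred, without details, from the dimension of the kernel. The same series reappear in
\cite{BDY2} as resolvents of the Drinfeld--Sokolov hierarchy.

We pass instead to the Borel transform in a variable proportional to
$\lambda^{(h+1)/h}$. The operator to be inverted at step $k$ becomes $k-R_0$, where
$R_0^2=0$. No solvability conditions arise for $k\ge1$, and neither the invariant form
nor the commutativity of the kernel is used. The transformed series converges, so a
Laplace integral replaces the theory of irregular singularities. The same integral,
applied to the other eigenvalues of $\ad_{\Lambda(1)}$, produces all the remaining
solutions and hence the upper bound.

The ingredients are known separately, and our contribution is to combine them into a
proof of Theorem~\ref{main}. Substitutions like \eqref{subst} are used by Frenkel and
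Gross \cite[\S5]{FG} and by Masoero, Raimondo and Valeri \cite{MRV}. The latter authors
also use an identity of the kind \eqref{key}, in a further gauge transformation, to
construct subdominant solutions. The Laplace method of Lemma~\ref{laplace} is classical;
see Balser, Jurkat and Lutz \cite{BJL}. The closest version is that of Bridgeland and
Toledano Laredo \cite{BTL}, whose hypotheses are those of the lemma. We prove in full
what we need from these sources.

\paragraph{Organization of the paper.} Sect.~\ref{proof} contains the proof of
Theorem~\ref{main} and a worked example. Sect.~\ref{remarks} treats other sectors and
formal solutions.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $T=\lambda^{-\frac1h\ad_{\rho^\vee}}$. This is an automorphism of $\g$, and
$T^{\pm1}=O(|\lambda|)$ at infinity. By the definition of the gradation,
\begin{equation}\label{hom}
X(\lambda)=\lambda^{d/h}\,T\,X(1)\qquad\text{for $X\in L(\g)$ of degree $d$.}
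\end{equation}

\begin{lemma}\label{change}
The substitution
\begin{equation}\label{subst}
M(\lambda)=T\,K(z),\qquad z=\frac{h}{h+1}\,\lambda^{\frac{h+1}{h}}
\end{equation}
turns \eqref{top} into
\begin{equation}\label{K}
\frac{dK}{dz}=\Bigl(A+\frac Bz\Bigr)K
\end{equation}
with $A=-\ad_{\Lambda(1)}$ and $B=\frac1{h+1}\ad_{\rho^\vee}$. Moreover, $B=AC-CA$ for
some operator $C$.
\end{lemma}

\begin{proof}
We have $dz/d\lambda=\lambda^{1/h}$, and $\Lambda=\lambda^{1/h}T\Lambda(1)$ by
\eqref{hom}. Therefore
\[
\frac{dM}{d\lambda}-[M,\Lambda]
=\lambda^{1/h}\,T\Bigl(\frac{dK}{dz}-\frac{[\rho^\vee,K]}{(h+1)z}+[\Lambda(1),K]\Bigr).
\]
Put $F=\sum_i r_iF_i$. Then $[I_+,F]=\rho^\vee$, and $[E_{-\theta},F]=0$ because
$-\theta$ is the lowest root. Hence
\begin{equation}\label{key}
[\Lambda(1),F]=\rho^\vee ,
\end{equation}
and we can take $C=-\frac1{h+1}\ad_F$.
\end{proof}

\begin{lemma}\label{laplace}
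Let $A$ and $C$ be any operators on a finite-dimensional complex vector space, with $A$
diagonalizable. Let $B=AC-CA$ and $v\in\Ker A$.

i) Equation \eqref{K} has exactly one formal solution $\sum_{k\ge0}K_kz^{-k}$ with
$K_0=v$.

ii) In any closed sector $S$ of opening less than $\pi$, this series is the asymptotic
expansion of a solution of \eqref{K}.
\end{lemma}

\begin{proof}
i) Since $Av=0$, the series solves \eqref{K} if and only if
\begin{equation}\label{rec}
AK_{k+1}+(B+k)K_k=0,\qquad k\ge0 .
\end{equation}
For $u(x)=\sum_k u_kx^k$ with $u_k=K_k/k!$, this says that $(x+A)u'+Bu=0$, or
\begin{equation}\label{fuchs}
x\,u'=R(x)\,u,\qquad R(x)=-x(x+A)^{-1}B .
\end{equation}
On the $\mu$-eigenspace of $A$ the operator $x(x+A)^{-1}$ equals $x/(x+\mu)$. So
$R=\sum_jR_jx^j$ is holomorphic at $0$, and $R_0=-PB$, where $P$ is the projection onto
$\Ker A$ along the other eigenspaces. From $PA=AP=0$ we get
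\[
R_0=PCA,\qquad R_0v=0,\qquad R_0^2=0 .
\]
Now \eqref{fuchs} reads
\begin{equation}\label{frob}
(k-R_0)\,u_k=\sum_{j<k}R_{k-j}\,u_j,\qquad k\ge0 .
\end{equation}
For $k=0$ this holds with $u_0=v$. For $k\ge1$ it determines $u_k$, since $k-R_0$ has the
inverse $k^{-1}+k^{-2}R_0$.

ii) Take $r>0$ such that the sequence $r^jR_j$ is bounded. By \eqref{frob},
$r^k|u_k|\le c\sum_{j<k}r^j|u_j|$ for $k\ge1$, with $c$ independent of $k$. Hence
$r^k|u_k|\le(1+c)^k|v|$, and $u$ converges near $0$.

As the opening of $S$ is less than $\pi$, there is an open interval of rays $\ell$ from
the origin such that $\re(zx)\ge\delta|z||x|$ for $z\in S$, $x\in\ell$, with
$\delta=\delta(\ell)>0$. Choose one that misses the finitely many poles of $R$. Then $u$
continues along $\ell$ as a solution of \eqref{fuchs}. Since $R$ is bounded on $\ell$, we
have $|u'|\le{\rm const}\cdot|u|/|x|$ there, so $u$ and $u'$ grow at most polynomially.
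Put
\begin{equation}\label{int}
K(z)=z\int_\ell e^{-zx}u(x)\,dx=v+\int_\ell e^{-zx}u'(x)\,dx .
\end{equation}
Using the second expression for $dK/dz$ and $AK$, and the first for $BK/z$, we find
\[
\frac{dK}{dz}-AK-\frac BzK=-\int_\ell e^{-zx}\,(xu'+Au'+Bu)\,dx=0 .
\]
Finally, for each $N$ there is $N'\ge N$ with
$u-\sum_{k<N}u_kx^k=O(|x|^N+|x|^{N'})$ on $\ell$. Since
$z\int_\ell e^{-zx}x^k\,dx=k!\,z^{-k}$, this gives
$K-\sum_{k<N}K_kz^{-k}=O(|z|^{-N})$ as $z\to\infty$ in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A,B$ be as in Lemma~\ref{change}. By Kostant's theorem $\g$ has a basis $(v_j)$ with
$Av_j=\mu_jv_j$, such that $v_a=\Lambda_{m_a}(1)$ and $\mu_a=0$ for $a\le n$, while
$\mu_j\ne0$ for $j>n$.

\smallskip
\emph{Formal solutions.} Put $\zeta=e^{2\pi i/h}$ and $\sigma=\zeta^{\ad_{\rho^\vee}}$.
Evaluation at $\lambda=1$ identifies the elements of degree $d$ in $L(\g)$ with the
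$\zeta^d$-eigenspace of $\sigma$. So by \eqref{hom} the series of the form \eqref{form}
are exactly the series $T\sum_kK_kz^{-k}$ with
\[
K_0=v_a,\qquad \sigma K_k=\zeta^{m_a-k}K_k ,
\]
the correspondence being $K_k=\bigl(\frac h{h+1}\bigr)^kM_{a,k}(1)$. By
Lemma~\ref{laplace}\,i), exactly one formal solution satisfies the first condition. It
satisfies the second one too. Indeed, $\sigma A=\zeta A\sigma$ and $\sigma B=B\sigma$, so
the sequence $\zeta^{k-m_a}\sigma K_k$ also solves \eqref{rec} and starts with $v_a$.

\smallskip
\emph{Regular solutions.} Let $S$ be the image of $\Sigma$ in the $z$-plane; its opening
is less than $\pi$. Replacing $A$ by $A-\mu_j$ does not change $AC-CA$. Hence
Lemma~\ref{laplace}\,ii), applied to $A-\mu_j$ and $v_j$, gives a solution
$e^{\mu_jz}f_j(z)$ of \eqref{K} with $f_j(z)\to v_j$ as $z\to\infty$ in $S$. Since the
$v_j$ form a basis of $\g$, every solution of \eqref{K} is uniquely of the form
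\begin{equation}\label{general}
K(z)=\sum_jc_j\,e^{\mu_jz}f_j(z),\qquad c_j\in\CC,
\end{equation}
and for large $z\in S$ its norm lies between two positive constant multiples of
$\max_j|c_je^{\mu_jz}|$. If $c_j\neq0$ for some $j>n$, then by admissibility $K$ grows
exponentially along a ray in $S$. Otherwise $K$ is bounded. As $T^{\pm1}=O(|\lambda|)$,
the solutions
\[
M_a=Tf_a,\qquad a=1,\dots,n,
\]
form a basis of $\Sreg$. Their expansions are the formal solutions found above. Finally,
if a regular solution $M=\sum_{b\le n}c_bM_b$ has an expansion \eqref{form} with index
$a$, then $\sum_bc_bv_b=\lim T^{-1}M=v_a$, so $M=M_a$.
\end{proof}

\begin{example}[The $A_1$ case]
In the setting of Example~\ref{airy} take $v=\Lambda(1)$ and write
$u=\left(\begin{smallmatrix}s&p+q\\ p-q&-s\end{smallmatrix}\right)$. The system
$(x+A)u'+Bu=0$ becomes
\[
3xp'+q=0,\qquad 3xq'+6s'+p=0,\qquad xs'+2q'=0 .
\]
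Eliminating $q$ and $s$ gives $9(x^2-4)(xp')'=xp$, with $p(0)=1$. Hence
\[
p={}_2F_1\bigl(\tfrac16,-\tfrac16;1;\tfrac{x^2}4\bigr),\qquad
p+q=p-3xp'={}_2F_1\bigl(\tfrac16,\tfrac56;1;\tfrac{x^2}4\bigr).
\]
With $z=\frac23\lambda^{3/2}$, the upper right entry of $M_1$ is therefore
\[
b(\lambda)=\lambda^{-\frac12}\,z\int_\ell e^{-zx}\,
{}_2F_1\bigl(\tfrac16,\tfrac56;1;\tfrac{x^2}4\bigr)\,dx
\sim\sum_{g\ge0}\frac{(6g-1)!!}{96^g\,g!}\,\lambda^{-3g-\frac12},
\]
in agreement with \cite{BDY}.
\end{example}

\section{Concluding remarks}\label{remarks}

\subsection{On the choice of the sector}

\emph{Narrow sectors.} Let $\Sigma$ be any sector of opening less than $\pi h/(h+1)$.
Formula \eqref{general} and the solutions $M_a$ are still available. The solution $TK$ is
regular if and only if $\re(\mu_jz)\le0$ on $S$ whenever $c_j\ne0$. For $j>n$ such a term
decays exponentially in the interior of $S$. So the asymptotic expansions of regular
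solutions in the interior of $\Sigma$ are exactly the linear combinations of the $n$
series \eqref{form}. Thus admissibility is not needed if, as in \cite{BDY}, one keeps
only the expansions. For the solutions themselves it is necessary in this range of
openings. Indeed, the nonzero $\mu_j$ come in opposite pairs, so a non-admissible sector
has a regular term with $j>n$.

\smallskip
\noindent\emph{Wide sectors.} Let $W$ be an open sector of the $x$-plane between two
consecutive rays through poles of $R$. For $v=v_a$, the function $u$ is holomorphic in $W$
and grows at most polynomially in closed subsectors. By Cauchy's theorem the integrals
\eqref{int} over the rays $\ell\subset W$ continue one another. They define a solution
$M_a$ for which \eqref{form} holds in every closed subsector of the Stokes sector
$\bigcup_{x\in W}\{z:\re(zx)>0\}$. If such a subsector has opening greater than $\pi$,
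it contains the image of an admissible sector, so the $M_a$ span its regular solutions.
Theorem~\ref{main} therefore holds for these sectors as well.

\subsection{On formal solutions and the dual equation}

The series \eqref{form} span all formal Puiseux solutions of \eqref{top} at infinity. To
see this, let $wz^s$, $w\ne0$, be the leading term of such a solution of \eqref{K}. The
coefficients of $z^s$ and $z^{s-1}$ give $Aw=0$ and $sw-Bw\in\operatorname{Im}A$.
Applying $P$, we get $sw=PBw=-PCAw=0$, so $s=0$. Hence a formal solution is determined
by its constant term, which lies in the $n$-dimensional space $\Ker A$.

System \eqref{fuchs} is not the dual topological ODE of \cite{BDY}. The latter is the
Laplace transform of \eqref{top} with respect to $\lambda$, and its Fuchsian form at the
origin is deduced in \cite[Sect.~3]{BDY} from Theorem~\ref{main}. The transform with
respect to $z$ is Fuchsian by inspection, which is why it can be used to prove the
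theorem.

\end{document}
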